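\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{parn}{}[subsection]

\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Twin-triangular actions and embedded lines]{Proper twin-triangular $\Ga$-actions and embeddings of the line in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Additive group; twin-triangular derivation; proper action; slice; embedded line}
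\subjclass[2020]{14R20, 14L30, 14R10}

\begin{abstract}
Dubouloz and Finston proved that a proper additive group action generated by a derivation $r\partial_{y}+p_{1}(y)\partial_{z_{1}}+p_{2}(y)\partial_{z_{2}}$ of $A[y,z_{1},z_{2}]$, where $A$ is a complex Dedekind domain, is a translation. We give a short proof, valid for every Dedekind domain containing $\QQ$. A dimension count shows that, for $r\neq0$, integrals of $p_{1}$ and $p_{2}$ embed the line in the plane over each zero of $r$. This gives a formula for a global slice, and the Abhyankar--Moh theorem then provides coordinates in which the derivation is a partial derivative.
\end{abstract}

\maketitle

\section*{Introduction}

An action of the additive group $\Ga$ on an affine space is called a translation if it is generated by a partial derivative in some polynomial coordinate system. Over $\CC$, the absence of fixed points characterizes translations in dimension two, by Rentschler \cite{Ren}, and in dimension three, by Kaliman \cite{Kal04}. Winkelmann \cite{Win} showed that this fails in dimension four. Properness is a stronger necessary condition, which is insufficient in its turn in dimension five \cite{Win,DF95}.

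In dimension four, one of the first classes of proper actions to be understood was that of \emph{twin-triangular} actions. These are generated by the $A$-derivations
\[
\partial=r\partial_{y}+p_{1}(y)\partial_{z_{1}}+p_{2}(y)\partial_{z_{2}},\qquad r\in A,\quad p_{1},p_{2}\in A[y],
\]
of $A[y,z_{1},z_{2}]$, where $A=\CC[x]$. Deveney and Finston \cite{DF02} treated the case where $r$ has simple roots. Dubouloz and Finston \cite{DF} then proved that properness makes such an action a translation, for every $r$ and over every complex Dedekind domain $A$. They show that the quotient, at first only an algebraic space, is a scheme, by means of Galois covers and of an affineness criterion for $\Ga$-bundles over non separated surfaces. Its affineness comes from the finite generation of the ring of invariants \cite{DaFr} and an argument of \cite{DFvR}. It is finally identified with an affine plane over $A$ through the theorems of Sathaye \cite{Sat} and Bass--Connell--Wright \cite{BCW} and cancellation for projective modules. Dubouloz, Finston and Jaradat \cite{DFJ} extended the result to all triangular actions in characteristic zero. Their work contains a second proof for twin-triangular actions, which dispenses with finite generation and uses algebraic space quotients, a Seshadri cover and again Sathaye's theorem. Kaliman \cite{Kal18} later settled the case of all proper actions on $\CC^{4}$ preserving a coordinate, through a study of their categorical quotients as affine modifications.

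The purpose of this note is to prove the theorem of \cite{DF} by a direct change of variables, with no prior construction of a quotient. We do not address the more general actions of \cite{DFJ,Kal18}. The equivariant triviality of the action, which is the main difficulty in \cite{DF}, is obtained from Krull's height theorem and Nakayama's lemma. The only input beyond textbook material is the Abhyankar--Moh theorem over a field. It is needed only to recognize the ring of invariants as a polynomial ring, the step for which \cite{DF,DFJ} appeal to \cite{Sat,BCW}.

The idea is easiest to see when $A=\CC[x]$ and $r=x^{n}$, $n\geq1$. Choose integrals $P_{i}$ of the $p_{i}$ with respect to $y$, and view $(P_{1},P_{2})$ as a family of parametrized plane curves depending on $x$. The double points of these curves are described by the subset $\Delta$ of $\CC^{3}$, with coordinates $x,y,h$, on which the two polynomials $(P_{i}(y+h)-P_{i}(y))/h$ vanish. Being defined by two equations, $\Delta$ has no isolated point. If the action has no fixed point, then a comparison of degrees shows that $\Delta$ meets the plane $x=0$ in a finite set, on which $h\neq0$. So any point of this finite set is a limit of points of $\Delta$ with $x\neq0$. For these points the flow of $\partial$ takes $(x,y,0,0)$ to $(x,y+h,0,0)$ in time $h/x^{n}$. The two end points converge while the time tends to infinity, which is impossible for a proper action. For such an action the curve over $x=0$ is therefore an embedded line. It follows that $y\equiv F(P_{1},P_{2})$ modulo $x^{n}$ for some polynomial $F$ over $A$, and since the $P_{i}-x^{n}z_{i}$ are invariant, the polynomial
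\[
s=x^{-n}\bigl(y-F(P_{1}-x^{n}z_{1},P_{2}-x^{n}z_{2})\bigr)
\]
is a slice, that is, $\partial s=1$.

The passage from embeddings to slices is due to van den Essen and van Rossum \cite{EvR}, in work related to a construction of Asanuma \cite{Asa}. For polynomials $f_{i}(y)$ over a field of characteristic zero, they showed that $x\partial_{y}+\sum f_{i}'(y)\partial_{z_{i}}$ has a slice exactly when the $f_{i}$ define an embedding of the line, and that its kernel is a polynomial ring when this embedding is rectifiable. Proposition \ref{prop:translation} and Remark \ref{rem:slice} adapt this idea to an arbitrary $r\neq0$ and to coefficients in $A$. The detection of embeddings by difference quotients goes back to Abhyankar \cite[Lecture 19]{Abh} and van den Essen--Yu \cite{EY}, and pairs of parameters with the same image already serve as obstructions to properness in \cite[\S 2.2]{DF}. Our contribution is the dimension count of Proposition \ref{prop:embedding}, which shows that \emph{every} double point over a zero of $r$ is such an obstruction, whatever the multiplicity of that zero.

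The first section collects the facts we need about parametrized plane curves. The second contains the proof of the theorem, followed by the resulting criterion for properness.

\section{Preliminaries on parametrized plane curves}

For a pair $(P_{1},P_{2})$ of polynomials in $y$ over a ring $R$, we write $p_{i}=P_{i}'$ and
\[
Q_{i}(y,h)=\frac{P_{i}(y+h)-P_{i}(y)}{h}\in R[y,h],\qquad i=1,2,
\]
so that $Q_{i}(y,0)=p_{i}(y)$. These constructions commute with reduction modulo an ideal of $R$. Degrees of polynomials in $y$ and $h$ are total degrees.

\subsection{Double points of a curve over a field}

The first part of the next lemma says that an immersion of the line in the plane has only finitely many double points. The second is the usual criterion for an embedding, as in \cite{EY}.

\begin{lem}\label{lem:field}
Let $k$ be a field of characteristic zero and let $P_{1},P_{2}\in k[y]$.

a) If $p_{1}$ and $p_{2}$ generate the unit ideal of $k[y]$, then every common divisor of $Q_{1}$ and $Q_{2}$ in $k[y,h]$ is a unit.

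b) If $Q_{1}$ and $Q_{2}$ generate the unit ideal of $k[y,h]$, then $k[P_{1},P_{2}]=k[y]$.
\end{lem}

\begin{proof}
a) We may assume that $p_{1}\neq0$. Let $F$ be a common divisor and write $Q_{1}=FG$. Since $F(y,0)$ divides $p_{1}$ and $p_{2}$, it is a nonzero constant. The characteristic being zero, we get
\[
\deg G\geq\deg G(y,0)=\deg p_{1}=\deg P_{1}-1=\deg Q_{1},
\]
and so $\deg F=0$.

b) One of the $P_{i}$ is non constant, so $k[y]$ is a finite module over $S=k[P_{1},P_{2}]$. Writing $y+h$ for the variable of the second factor, we have isomorphisms of $S$-algebras
\[
k[y]\otimes_{S}k[y]\simeq k[y,h]/(hQ_{1},hQ_{2})=k[y,h]/(h)\simeq k[y].
\]
Hence, for every maximal ideal $\fn$ of $S$, the dimension $d$ of the algebra $k[y]/\fn k[y]$ over $S/\fn$ satisfies $d^{2}=d$. Thus $d\leq1$ and $k[y]=S+\fn k[y]$. By Nakayama's lemma, the finite $S$-module $k[y]/S$ is zero.
\end{proof}

\subsection{Straightening embedded lines over a Dedekind domain}

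In this subsection $A$ is a Dedekind domain containing $\QQ$ and $r$ is a nonzero element of $A$.

\begin{parn}
We say that a pair $(P_{1},P_{2})$ in $A[y]$ is \emph{an embedding along $r$} if, for each of the finitely many maximal ideals $\fm$ containing $r$, the residue classes of $P_{1}$ and $P_{2}$ generate the $A/\fm$-algebra $(A/\fm)[y]$.

A \emph{move} on a pair of polynomials over a ring $R$ replaces $P_{j}$ by $P_{j}+f(P_{i})$ and keeps $P_{i}$, where $\{i,j\}=\{1,2\}$ and $f\in R[T]$. Moves do not change the algebra $R[P_{1},P_{2}]$. To find suitable ones we use the following classical result; see \cite{AM}, and also \cite{Suz} for $k=\CC$.
\end{parn}

\begin{thm}[Abhyankar--Moh]\label{thm:AM}
If $k$ is a field of characteristic zero and $P_{1},P_{2}\in k[y]$ are non constant polynomials with $k[P_{1},P_{2}]=k[y]$, then the degree of one of them divides the degree of the other.
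\end{thm}

The passage from the residue fields to $A/rA$ is provided by the next lemma.

\begin{lem}\label{lem:lift}
Let $S$ be an $A$-subalgebra of $A[y]$ which maps onto $(A/\fm)[y]$ for every maximal ideal $\fm$ containing $r$. Then $A[y]=S+rA[y]$.
\end{lem}

\begin{proof}
If $I,J$ are ideals of $A$ with $A[y]=S+IA[y]=S+JA[y]$, then $A[y]=S+I(S+JA[y])=S+IJA[y]$. The claim follows since $rA$ is a finite, possibly empty, product of maximal ideals containing $r$.
\end{proof}

\begin{prop}\label{prop:straighten}
An embedding along $r$ can be transformed by finitely many moves over $A$ into a pair whose second member is $y+rG(y)$ for some $G\in A[y]$.
\end{prop}

\begin{proof}
Fix a maximal ideal $\fm$ containing $r$, and consider the residue classes $\overline{P}_{1},\overline{P}_{2}$ over $k=A/\fm$. As long as both are non constant, Theorem \ref{thm:AM} allows us to lower the degree of one of them by subtracting a scalar multiple of a power of the other. So after finitely many moves over $k$ one of them is constant. The other then generates $k[y]$, hence has degree one. Adding $\overline{P}_{2}$ to $\overline{P}_{1}$ if necessary, we reach $\deg\overline{P}_{1}=1$.

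By the Chinese remainder theorem, every polynomial in $k[T]$ lifts to one in $A[T]$ which vanishes modulo all the other maximal ideals containing $r$. So the above moves lift to moves over $A$ which have no effect modulo these other ideals. Treating the ideals one after another, we arrange that $P_{1}$ has degree one modulo each of them. Lemma \ref{lem:lift}, applied to $S=A[P_{1}]$, now gives $f\in A[T]$ and $G\in A[y]$ with $y-P_{2}=f(P_{1})-rG$. A last move replaces $P_{2}$ by $P_{2}+f(P_{1})=y+rG$.
\end{proof}

\section{Twin-triangular $\Ga$-actions and their plane curves}

Throughout this section $A$ is a Dedekind domain containing $\QQ$, $X=\Spec(A)$, and
\[
\partial=r\partial_{y}+p_{1}(y)\partial_{z_{1}}+p_{2}(y)\partial_{z_{2}},\qquad r\in A,\quad p_{1},p_{2}\in A[y],
\]
is a twin-triangular $A$-derivation of $B=A[y,z_{1},z_{2}]$. We choose integrals $P_{i}\in A[y]$ of the $p_{i}$ and define $Q_{i}\in A[y,h]$ as above. The polynomials $P_{i}(y)-rz_{i}$ lie in the kernel of $\partial$. Since $\partial^{m}z_{i}=r^{m-1}P_{i}^{(m)}(y)$ for $m\geq1$, Taylor's formula shows that the action of $\Ga=\mathbb{G}_{a,X}$ on $\Af_{X}^{3}=\Spec(B)$ generated by $\partial$ is
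\begin{equation}\label{eq:action}
t\cdot(y,z_{1},z_{2})=\bigl(y+rt,\;z_{1}+tQ_{1}(y,rt),\;z_{2}+tQ_{2}(y,rt)\bigr).
\end{equation}
A change of coordinates of $B$ is called \emph{elementary} if it adds to one coordinate a polynomial over $A$ in the other two.

\subsection{From properness to a translation}

For $A$ a $\CC$-algebra, the first assertion of the following theorem is the main result of \cite{DF}.

\begin{thm}\label{thm:main}
If the action generated by $\partial$ is proper, then it is a translation: there are coordinates $u,v,s$ of $B$ over $A$ such that $\partial u=\partial v=0$ and $\partial s=1$. Thus the geometric quotient $\Af_{X}^{3}/\Ga$ is $\Spec(A[u,v])\simeq\Af_{X}^{2}$, and $(u,v,s)$ is an equivariant isomorphism from $\Af_{X}^{3}$ to the trivial $\Ga$-bundle $\Af_{X}^{2}\times_{X}\Ga$.

If moreover $r\neq0$, then $(u,v,s)$ can be reached from $(y,z_{1},z_{2})$ by finitely many elementary changes.
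\end{thm}

\begin{parn}\label{par:proper}
By definition, the action is proper if the morphism $\Ga\times_{X}\Af_{X}^{3}\rightarrow\Af_{X}^{3}\times_{X}\Af_{X}^{3}$, $(t,\xi)\mapsto(t\cdot\xi,\xi)$, is proper. A proper morphism of affine schemes is finite. So in that case $t$ satisfies a monic equation whose coefficients are polynomials over $A$ in the coordinates of $\xi$ and $t\cdot\xi$. We use properness only through the following consequence:
\begin{itemize}
\item[$(*)$] If $D\subset L$ are $A$-algebras, and if $\xi\in D^{3}$ and $t\in L$ satisfy $t\cdot\xi\in D^{3}$, then $t$ is integral over $D$.
\end{itemize}
In particular a proper action has no fixed point, that is,
\begin{equation}\label{eq:free}
(r,p_{1},p_{2})=A[y].
\end{equation}
Indeed, if $D$ were the residue field of a maximal ideal of $A[y]$ containing $r,p_{1},p_{2}$, then by \eqref{eq:action} the point $(y,0,0)\in D^{3}$ would be fixed by the indeterminate $t$ of $L=D[t]$, contrary to $(*)$.

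This settles the theorem when $r=0$. We then have $a_{1}p_{1}+a_{2}p_{2}=1$ for some $a_{1},a_{2}\in A[y]$, and we take
\[
u=y,\qquad v=p_{2}z_{1}-p_{1}z_{2},\qquad s=a_{1}z_{1}+a_{2}z_{2},
\]
the change from $(z_{1},z_{2})$ to $(v,s)$ being $A[y]$-linear of determinant $1$. When $r\neq0$, the theorem is the combination of Propositions \ref{prop:translation} and \ref{prop:embedding} below.
\end{parn}

\begin{prop}\label{prop:translation}
If $r\neq0$ and $(P_{1},P_{2})$ is an embedding along $r$, then finitely many elementary changes lead to coordinates $u,v,s$ of $B$ with $\partial u=\partial v=0$ and $\partial s=1$.
\end{prop}

\begin{proof}
Every move on $(P_{1},P_{2})$ is realized by an elementary change. Indeed, given $\{i,j\}=\{1,2\}$ and $f\in A[T]$, put
\[
\tilde{z}_{j}=z_{j}+\frac{f(P_{i})-f(P_{i}-rz_{i})}{r}.
\]
The fraction belongs to $A[y,z_{i}]$. As $P_{i}-rz_{i}$ is invariant, we have
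\[
\partial\tilde{z}_{j}=p_{j}+f'(P_{i})p_{i}=\bigl(P_{j}+f(P_{i})\bigr)'.
\]
So in the coordinates $y,z_{i},\tilde{z}_{j}$ the derivation $\partial$ is again twin-triangular, with the same $r$ and with integrals $P_{i}$ and $P_{j}+f(P_{i})$.

By Proposition \ref{prop:straighten} we may therefore assume that $P_{2}=y+rG(y)$. We now replace $z_{2}$, $y$ and $z_{1}$, in this order, by
\[
s=z_{2}-G(y),\qquad u=y-rs,\qquad v=z_{1}-sQ_{1}(u,rs).
\]
These three changes are elementary. We have $\partial s=(1+rG')-rG'=1$, and hence $\partial u=0$. Finally $rv=P_{1}(u)-(P_{1}(y)-rz_{1})$ is invariant, so that $\partial v=0$.
\end{proof}

The second step is the dimension count described in the introduction.

\begin{prop}\label{prop:embedding}
If $r\neq0$ and the action is proper, then $r,Q_{1},Q_{2}$ generate the unit ideal of $A[y,h]$. Consequently $(P_{1},P_{2})$ is an embedding along $r$.
\end{prop}

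\begin{proof}
Suppose that a maximal ideal $\fM$ of $A[y,h]$ contains $r$, $Q_{1}$ and $Q_{2}$. Since $Q_{i}\equiv p_{i}$ modulo $h$, it follows from \eqref{eq:free} that $h\notin\fM$. Choose a prime ideal $\fp\subset\fM$ minimal over $(Q_{1},Q_{2})$. By Krull's height theorem, $\fp$ has height at most $2$.

We claim that $r\notin\fp$. Otherwise $\fm=\fp\cap A$ is a nonzero prime ideal of $A$, so $k=A/\fm$ is a field, of characteristic zero. Since $\fm A[y,h]$ is a nonzero prime ideal of the domain $A[y,h]$ contained in $\fp$, the image of $\fp$ in $k[y,h]$ is a prime ideal of height at most $1$, and is therefore principal. A generator of it is a non unit dividing the residue classes of $Q_{1}$ and $Q_{2}$. But the residue classes of $p_{1}$ and $p_{2}$ generate the unit ideal of $k[y]$ by \eqref{eq:free}, so this contradicts Lemma \ref{lem:field} a).

Thus $r$ is nonzero in the domain $D=A[y,h]/\fp$, and we can form $t=h/r$ in its field of fractions. As $Q_{i}(y,rt)=Q_{i}(y,h)=0$ in $D$, formula \eqref{eq:action} gives
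\[
t\cdot(y,0,0)=(y+h,0,0)\in D^{3}.
\]
By $(*)$, $h/r$ satisfies a monic equation over $D$, say of degree $N\geq1$. Multiplying this equation by $r^{N}$ yields $h^{N}\in rD$. Back in $A[y,h]$, this says that $h^{N}\in\fp+(r)\subset\fM$, which contradicts $h\notin\fM$.

This proves the first assertion. The second follows from Lemma \ref{lem:field} b), after reduction modulo each maximal ideal of $A$ containing $r$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{rem}\label{rem:slice}
Equivariant triviality does not depend on Theorem \ref{thm:AM}. If the action is proper and $r\neq0$, then Proposition \ref{prop:embedding} and Lemma \ref{lem:lift}, applied to $S=A[P_{1},P_{2}]$, give $F\in A[T_{1},T_{2}]$ with $y\equiv F(P_{1},P_{2})$ modulo $r$. Hence
\[
s=\frac{y-F(P_{1}-rz_{1},P_{2}-rz_{2})}{r}
\]
belongs to $B$, and $\partial s=1$ because the $P_{i}-rz_{i}$ are invariant. Then $s(t\cdot\xi)=s(\xi)+t$, so that $\xi\mapsto\bigl((-s(\xi))\cdot\xi,\,s(\xi)\bigr)$ is an equivariant isomorphism from $\Af_{X}^{3}$ to the trivial $\Ga$-bundle over the affine scheme $\{s=0\}$.
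\end{rem}

\subsection{Complement: reading properness on the special fibers}

The criterion for properness in \cite[\S 2.2]{DF} is expressed through approximate roots of the polynomials $P_{i}(y)-t$ on Galois covers. The argument above shows that it suffices to know $p_{1}$ and $p_{2}$ modulo the maximal ideals containing $r$.

\begin{prop}\label{prop:criterion}
For $r\neq0$, the following conditions are equivalent:

a) the action generated by $\partial$ is proper;

b) $r,Q_{1},Q_{2}$ generate the unit ideal of $A[y,h]$;

c) $(P_{1},P_{2})$ is an embedding along $r$;

d) the action generated by $\partial$ is a translation.
\end{prop}

\begin{proof}
The implications a)$\Rightarrow$b)$\Rightarrow$c)$\Rightarrow$d) are Proposition \ref{prop:embedding}, Lemma \ref{lem:field} b) and Proposition \ref{prop:translation}. For a translation, $(t,\xi)\mapsto(t\cdot\xi,\xi)$ is a closed immersion, whence d)$\Rightarrow$a).
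\end{proof}

\begin{rem}
As an illustration, take $A=\CC[x]$ and
\[
\partial=x^{m}\partial_{y}+(2y+xg_{1})\partial_{z_{1}}+(1+y^{n}+xg_{2})\partial_{z_{2}},\qquad m,n\geq1,\quad g_{1},g_{2}\in\CC[x,y].
\]
The case $m=1$, $g_{1}=g_{2}=0$ is discussed in \cite{DF02,DF}. The curve over $x=0$ is given by $\overline{P}_{1}=y^{2}$ and $\overline{P}_{2}=y+y^{n+1}/(n+1)$. If $n$ is odd, then $\overline{P}_{2}-y$ is a polynomial in $\overline{P}_{1}$, so the action is a translation. If $n$ is even, then two opposite roots of $y^{n}+n+1$ have the same image, so the action is not proper. Neither conclusion depends on $m$, $g_{1}$ or $g_{2}$.

The assumption on the dimension of $A$ cannot be dropped. The proper action on $\CC^{5}$ which was shown in \cite{DF95} not to be locally trivial is generated by the twin-triangular derivation $b\partial_{y}+a\partial_{z_{1}}+(1+ay^{2})\partial_{z_{2}}$ over $\CC[a,b]$. The pair $(ay,\,y+ay^{3}/3)$ is an embedding over every closed point of the base, but Lemma \ref{lem:lift} fails for the algebra it generates. Indeed, on the curve $b=ay^{2}+3=0$ all elements of this algebra restrict to polynomials in $1/y$, whereas $y$ does not.
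\end{rem}

\begin{thebibliography}{99}

\bibitem{Abh} S. S. Abhyankar, \emph{Algebraic geometry for scientists and engineers}, Math. Surveys Monogr. 35, Amer. Math. Soc., Providence, RI, 1990.

\bibitem{AM} S. S. Abhyankar and T. T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem{Asa} T. Asanuma, \emph{Non-linearizable algebraic $k^{*}$-actions on affine spaces}, Invent. Math. \textbf{138} (1999), 281--306.

\bibitem{BCW} H. Bass, E. H. Connell and D. L. Wright, \emph{Locally polynomial algebras are symmetric algebras}, Invent. Math. \textbf{38} (1976/77), 279--299.

\bibitem{DaFr} D. Daigle and G. Freudenburg, \emph{Triangular derivations of $k[X_{1},X_{2},X_{3},X_{4}]$}, J. Algebra \textbf{241} (2001), 328--339.

\bibitem{DF95} J. K. Deveney and D. R. Finston, \emph{A proper $\Ga$ action on $\CC^{5}$ which is not locally trivial}, Proc. Amer. Math. Soc. \textbf{123} (1995), 651--655.

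\bibitem{DF02} J. K. Deveney and D. R. Finston, \emph{$\Ga$ invariants and slices}, Comm. Algebra \textbf{30} (2002), 1437--1447.

\bibitem{DFvR} J. K. Deveney, D. R. Finston and P. van Rossum, \emph{Triangular $\Ga$ actions on $\CC^{4}$}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2841--2848.

\bibitem{DF} A. Dubouloz and D. R. Finston, \emph{Proper twin-triangular $\Ga$-actions on $\Af^{4}$ are translations}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1513--1526. Section numbers refer to arXiv:1109.6302.

\bibitem{DFJ} A. Dubouloz, D. R. Finston and I. Jaradat, \emph{Proper triangular $\Ga$-actions on $\Af^{4}$ are translations}, Algebra Number Theory \textbf{8} (2014), 1959--1984.

\bibitem{EvR} A. van den Essen and P. van Rossum, \emph{Triangular derivations related to problems on affine $n$-space}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1311--1322.

\bibitem{EY} A. van den Essen and J.-T. Yu, \emph{The $D$-resultant, singularities and the degree of unfaithfulness}, Proc. Amer. Math. Soc. \textbf{125} (1997), 689--695.

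\bibitem{Kal04} S. Kaliman, \emph{Free $\CC_{+}$-actions on $\CC^{3}$ are translations}, Invent. Math. \textbf{156} (2004), 163--173.

\bibitem{Kal18} S. Kaliman, \emph{Proper $\Ga$-actions on $\CC^{4}$ preserving a coordinate}, Algebra Number Theory \textbf{12} (2018), 227--258.

\bibitem{Ren} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 384--387.

\bibitem{Sat} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. \textbf{74} (1983), 159--168.

\bibitem{Suz} M. Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\CC^{2}$}, J. Math. Soc. Japan \textbf{26} (1974), 241--257.

\bibitem{Win} J. Winkelmann, \emph{On free holomorphic $\CC$-actions on $\CC^{n}$ and homogeneous Stein manifolds}, Math. Ann. \textbf{286} (1990), 593--612.

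\end{thebibliography}

\end{document}
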